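\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{Closed three-forms of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan 3-form of a simple Lie group is closed, and has the same algebraic type at all points. For every absolutely simple real or complex Lie algebra $\g$ of dimension $n>10$, we classify the germs of closed 3-forms on $n$-manifolds having the algebraic type of the Cartan form of $\g$. They correspond to conjugacy classes of those subalgebras of $\g((t))$ which are complementary to $t^{-1}\g[[t]]$ and isotropic for the residue pairing defined by $t^2dt$. All such forms turn out to be analytic and determined by their 4-jets. Each germ gives rise to an algebraic curve of geometric genus at most 2, and in the case of genus 2 it comes from a bundle of Lie algebras over a smooth curve with a distinguished Weierstrass point. Closedness does not imply parallelism: there are counterexamples on all compact simple Lie groups of dimensions $n>10$.
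\end{abstract}

\subjclass[2020]{53C10, 17B56, 17B65, 14H60}
\keywords{Cartan 3-form, closed $G$-structure, loop algebra, curve of genus two}
\maketitle

\section{Introduction}\label{in}

A simple Lie algebra $\g$, with the Killing form $\langle\,,\rangle$, carries the Cartan 3-form $\gamma(x,y,z)=\langle[x,y],z\rangle$. One says that a differential 3-form $\omega$ on a manifold of dimension $n=\dim\g$ is \emph{of type} $\g$ if its value at each point is linearly equivalent to $\gamma$. The obvious closed forms of type $\g$ are the constant form on $\g$ itself and the invariant forms on a Lie group with the Lie algebra $\g$, or on the dual symmetric space. Each of them is parallel relative to a torsion-free connection. For $n\ge8$ the invariant form on the group is not locally constant \cite{dpt}, so that there is no analog of Darboux's theorem.

When $n=8$, the forms of type $\g$ are \emph{stable} in the sense of Hitchin \cite{hitchin}: they constitute an open set, and closed ones depend on arbitrary functions. See also Witt \cite{witt}. For larger $n$, being closed and of type $\g$ is a nonlinear system of differential equations. Its study was initiated by L\^e \cite{le}, who described the parallel case for compact $\g$, and found that the linear conditions imposed on the intrinsic torsion by closedness always have nonzero solutions. This differs from the behavior of quaternionic 4-forms in dimensions greater than 8, where, by a result of Swann \cite{swann}, closedness forces the torsion to vanish. It leaves open the problem of
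\begin{enumerate}
\item[($*$)] \emph{finding all closed $3$-forms of type $\g$, up to local diffeomorphisms.}
\end{enumerate}

We solve ($*$) for every $\g$ which is a complex simple Lie algebra, or a real form of one, and has $n>10$. Thus, only the types $A_1$, $A_2$ and $B_2$ are left out. According to Theorem~\ref{main}, germs of closed forms of type $\g$ correspond to conjugacy classes of certain Lagrangian subalgebras of the loop algebra $\g((t))$. They are parametrized by a finite-dimensional algebraic set, and each is analytic and determined by its 4-jet.

Theorem~\ref{curve} associates with every germ a projective curve, of geometric genus at most 2, and describes the germs for which the genus equals 2 in terms of bundles over the curve. Examples of genus 0 and 2 appear in Section~\ref{ex}; we make no attempt to list the subalgebras of genus 0 or 1. Finally, Theorem~\ref{cpt} provides closed nonparallel forms of type $\g$ on compact simply connected manifolds.

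The main tool is the theorem of Garland and Lepowsky \cite{gl} on the cohomology of current algebras. The links between Lagrangian subalgebras of $\g((t))$ and algebraic curves are familiar from the theory of the classical Yang--Baxter equation \cite{drinfeld,bg,abedin}, where the pairing is defined by $dt$ instead of our $t^2dt$. Costello and Yamazaki \cite{cy} used curves with 1-forms to construct closed 3-forms on moduli spaces of bundles. The principal point of the present paper lies in the opposite direction: both the loop algebra and the curve are recovered from the single equation $d\omega=0$. Local classifications with finitely many parameters are also known for Bochner--K\"ahler metrics \cite{bryant} and special symplectic connections \cite{cs}.

\section{Outline of the argument}\label{oa}

Locally, $\omega=\theta^*\gamma$ for a $\g$-valued coframe $\theta$. We look for a connection form
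\[
a=t^{-1}\theta+a_0+ta_1+\dots
\]
with values in $\g((t))$, and a family $W$ of isotropic subspaces complementary to $t^{-1}\g[[t]]$, such that $W$ consists of subalgebras, is parallel, and contains the curvature of $a$. The unknowns $a$ and $W$ together form a 2-cochain $B$ of the graded Lie algebra $\n=t^{-1}\g[t^{-1}]$, and the three requirements together state that a 3-cochain $H$ vanishes (Section~\ref{oc}). If $d\omega=0$, the lowest nonzero homogeneous component of $H$ is a cocycle (Section~\ref{bi}). The relevant cohomology being zero (Section~\ref{cn}), we can solve the equation $H=0$ recursively. A normalization makes the solution unique.

The invariant of the germ of $\omega$ at a point is the value of $W$ at that point. A second vanishing result (Section~\ref{cN}) shows that four homogeneous components of $W$ determine all the others. This leads to a finite system of structure equations (Section~\ref{se}), which in normal coordinates reduces to ordinary differential equations. The latter imply both that $W$ determines the germ, and that a formal germ with any prescribed $W$, easily constructed by conjugation, converges.

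\section{Preliminaries}\label{pr}

Let $\F=\R$ or $\F=\C$. Manifolds and mappings are of class $C^\infty$ in the former case, and holomorphic in the latter; we use the word `smooth' for both. Throughout the paper,
\begin{equation}\label{hyp}
\text{$\g$ is an absolutely simple Lie algebra over $\F$, with $n=\dim\g>10$.}
\end{equation}
Absolute simplicity means that $\g\otimes_\F\C$ is simple.

Given a 3-form $\omega$ of type $\g$ on $M$, an \emph{adapted frame} at $o\in M$ is an isomorphism $T_oM\to\g$ pulling $\gamma$ back to $\omega_o$. An \emph{adapted coframe} is a $\g$-valued 1-form $\theta$ whose values are adapted frames. The $\mathrm{GL}(\g)$-orbit of $\gamma$ is a submanifold of $\Lambda^3\g^*$, and the orbit mapping has local sections. Composing $\omega$, written in coordinates, with such a section, we see that
\begin{equation}\label{jet}
\begin{array}{l}
\text{an adapted frame at $o$ extends to a local adapted coframe,}\\
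\text{the $k$-jet of which at $o$ depends only on the $k$-jet of $\omega$.}
\end{array}
\end{equation}
For any $\g$-valued coframe $\theta$, we define a 2-form $\rho$ by $\rho(X,Y)=[\theta X,\theta Y]$. Then
\begin{equation}\label{dom}
d(\theta^*\gamma)=\langle d\theta\wedge\rho\rangle .
\end{equation}

We will use the Lie algebra $K=\g((t))$ of formal Laurent series, and its subspaces
\[
V=t^{-1}\g[[t]],\qquad N=t^{-2}\g[t^{-1}],\qquad \n=t^{-1}\g\oplus N .
\]
Thus, $K=V\oplus N$ and $[\n,\n]=N$. Note that $V$ is not a subalgebra. The formula
\begin{equation}\label{res}
(x,y)=\Res_{t=0}\,\langle x,y\rangle\,t^2dt
\end{equation}
defines an invariant symmetric bilinear form on $K$, which pairs $t^i\g$ with $t^{-3-i}\g$. Both $V$ and $N$ are isotropic, and (\ref{res}) identifies $V$ with the dual space of $N$.

An alternating $k$-linear form on $\n$ has \emph{weight} $j$ if it vanishes on $t^{-i_1}\g\times\dots\times t^{-i_k}\g$ unless $i_1+\dots+i_k=j$. Such forms constitute a finite-dimensional space $C^k(\n)_j$, and an arbitrary cochain $B$ is a formal sum of components $B_j$ of weight $j$. The Chevalley--Eilenberg differential $\delta$ preserves weights, and we write $H^k(\n)_j$ for the resulting cohomology spaces. With sums taken over cyclic permutations of $x,y,z$,
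\begin{equation}\label{del}
\begin{split}
\delta B(x,y,z)&=\cyc B(x,[y,z]),\\
\delta H(x,y,z,u)&=-\cyc\bigl(H([x,y],z,u)+H(x,y,[z,u])\bigr).
\end{split}
\end{equation}
The same notation applies to $N$. For both $\n$ and $N$, and any $j\ge4$,
\begin{equation}\label{cob}
\begin{array}{l}
\xi\mapsto(t^{j-3}\xi,[\,\cdot\,,\cdot\,])\ \text{ is an isomorphism of $\g$ onto}\\
\text{the space of 2-coboundaries of weight $j$.}
\end{array}
\end{equation}

A linear mapping from $\n$ or $N$ into $K$ has \emph{degree} $m$ if it sends each $t^{-i}\g$ into $t^{m-i}\g$. Similarly, a bilinear one has degree $m$ if it sends each $t^{-i}\g\times t^{-l}\g$ into $t^{m-i-l}\g$. Pairing its values with a further argument, via (\ref{res}), turns a mapping of degree $m$ into a form of weight $m+3$.

\section{The Garland--Lepowsky theorem}\label{cn}

Cohomology commutes with extension of scalars, and so, in proving its vanishing, we may assume that $\F=\C$.

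Fix a system of positive roots of $\g$. The hyperplanes on which some root has an integer value divide the dominant Weyl chamber into open simplices, the \emph{dominant alcoves}. Given one of them, and a positive root $\alpha$, let $n_\alpha\ge0$ be the integer part of the values of $\alpha$ on the alcove. The theorem of Garland and Lepowsky \cite{gl}, in the formulation used by Kostant \cite{kostant}, states that $H^*(\n)$ is a direct sum of irreducible $\g$-modules, one for each dominant alcove. The module in question lies in $H^k(\n)_j$, where
\[
k=\sum_{\alpha>0}n_\alpha,\qquad j=\sum_{\alpha>0}n_\alpha(n_\alpha+1)/2 .
\]

\begin{lem}\label{van}
Under the assumption \eqref{hyp}, $H^k(\n)_j=0$ whenever $k\le3$ and $j>k$.
\end{lem}

\begin{proof}
If an alcove has $j>k$, some $n_\alpha$ exceeds 1, and hence the highest root $\psi$ is greater than 2 on the alcove. There are $h^\vee-2$ mutually disjoint pairs $\{\alpha,\beta\}$ of positive roots with $\alpha+\beta=\psi$, where $h^\vee$ is the dual Coxeter number. Each pair has $n_\alpha+n_\beta\ge1$, while $n_\psi\ge2$. Thus, $k\ge h^\vee$. However, $h^\vee\ge4$ except for the types $A_1,A_2,B_2$, which have the dimensions 3, 8 and 10.
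\end{proof}

\begin{rem}\label{stab}
The stabilizer of $\gamma$ in $\mathrm{GL}(\g)$ has the Lie algebra $\ad\g$. This known fact \cite{kable} is also the case $(k,j)=(2,3)$ of Lemma~\ref{van}: the cochain of weight 3 with $B(t^{-1}x,t^{-2}y)=\langle Lx,y\rangle$ is a cocycle precisely when $L$ annihilates $\gamma$, and a coboundary precisely when $L\in\ad\g$. Consequently, two adapted coframes which agree at $o$ differ, near $o$, by a smooth $\Aut(\g)$-valued function.
\end{rem}

\section{The second cohomology of $N$}\label{cN}

\begin{lem}\label{scal}
If $\F=\C$ and endomorphisms $L,L'$ of $\g$ satisfy the condition $[Lx,y]=[x,L'y]$ for all $x,y\in\g$, then $L$ is a multiple of $\mathrm{Id}$.
\end{lem}

\begin{proof}
The image of $\ad Lx$ is contained in that of $\ad x$. Passing to orthogonal complements, we see that $Lx$ commutes with the centralizer of $x$. If $x$ is a highest-root vector for some Borel subalgebra, $Lx$ thus commutes with the nilradical of the latter, so that $Lx\in\C x$. Such vectors $x$ form an irreducible variety, which must therefore lie in a single eigenspace of $L$. As they span $\g$, our claim follows.
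\end{proof}

\begin{lem}\label{vaN}
$H^2(N)_j=0$ for all $j\ge8$.
\end{lem}

\begin{proof}
Let $\F=\C$. Given a cocycle $c$ of weight $j$, set $c_l(x,z)=c(t^{l-j}x,t^{-l}z)$ for $x,z\in\g$ and $2\le l\le j-2$. Then $c_l(x,z)=-c_{j-l}(z,x)$ and
\begin{equation}\label{coc}
c_l([x,y],z)+c_i([y,z],x)+c_k([z,x],y)=0\quad\text{if }i+k+l=j,\quad i,k,l\ge2 .
\end{equation}
For $2\le i\le j-5$ and $k=j-2-i$, we compare (\ref{coc}) for the triples $(i,k,2)$ and $(i+1,k-1,2)$, obtaining
\[
(c_{i+1}-c_i)([y,z],x)=(c_k-c_{k-1})([z,x],y).
\]
Writing the two differences as $\langle\,\cdot\,,L\,\cdot\,\rangle$ and $\langle\,\cdot\,,L'\,\cdot\,\rangle$, we conclude from Lemma~\ref{scal} that $c_{i+1}-c_i$ is a multiple of $\langle\,,\rangle$. Skew-symmetry of $c$ gives the same for $4\le i\le j-3$. Since $j\ge8$, this covers all $i$ with $2\le i\le j-3$. Using skew-symmetry again, we get
\[
c_l=e+\lambda_l\langle\,,\rangle,\qquad\lambda_l=-\lambda_{j-l},
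\]
with scalars $\lambda_l$ and a skew-symmetric form $e$ not depending on $l$.

As $\gamma$ is not a coboundary of $\g$, (\ref{coc}) now implies that $e$ is a cocycle of $\g$, and $\lambda_{i+k}=\lambda_i+\lambda_k$ whenever $i,k\ge2$ and $i+k\le j-2$. In particular, $2\lambda_3=\lambda_6=3\lambda_2$, and so $\lambda_l=l\lambda_2/2$ by induction. The relation $\lambda_2+\lambda_{j-2}=0$ thus shows that all $\lambda_l$ vanish. By Whitehead's lemma, $e=\langle\xi,[\,\cdot\,,\cdot\,]\rangle$ for some $\xi\in\g$. Hence $c$ is a coboundary, cf.\ (\ref{cob}).
\end{proof}

\section{Isotropic complements}\label{ic}

By an \emph{isotropic complement} we mean a subspace $W\subset K$, isotropic for (\ref{res}), such that $K=W\oplus V$. It equals its own orthogonal complement. If $W$ is also closed under the Lie bracket, we call it an \emph{admissible subalgebra}.

Isotropic complements are the graphs $\{u+Ru:u\in N\}$ of those linear operators $R:N\to V$ for which the form $b(u,v)=(Ru,v)$ is skew-symmetric. They thus correspond to arbitrary sequences
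\[
b_j\in C^2(N)_j,\qquad j\ge4 .
\]
All homogeneous components of $R$ have positive degrees. The group
\[
\Gamma=\{\exp\ad\xi:\xi\in t\g[[t]]\}
\]
preserves $V$, the bracket and (\ref{res}). It therefore acts on isotropic complements, and on admissible subalgebras. So does $\Aut(\g)$.

For each $j\ge4$ we fix, once and for all, an $\Aut(\g)$-invariant subspace $S_j$ of $C^2(N)_j$, complementary to the coboundaries. An isotropic complement is \emph{normalized} if $b_j\in S_j$ for all $j$.

\begin{lem}\label{slice}
For every isotropic complement $W$ there is a unique $k\in\Gamma$ such that $kW$ is normalized. Each coefficient of $k$ is a polynomial in finitely many $b_j$.
\end{lem}

\begin{proof}
Let $k=\exp\ad(t^m\xi+\dots)$, with $m\ge1$ and $\xi\in\g$, the dots standing for higher powers of $t$. The operator $R'$ corresponding to $kW$ sends the $N$-component of $k(u+Ru)$ to its $V$-component. Modulo terms of degrees greater than $m$, the difference $R'u-Ru$ is thus the $V$-component of $[t^m\xi,u]$. In other words, $k$ leaves $b_j$ unchanged for $j<m+3$, and adds $(t^m\xi,[\,\cdot\,,\cdot\,])$ to $b_{m+3}$.

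By (\ref{cob}), we can normalize $b_4,b_5,\dots$ successively, and the resulting infinite product converges $t$-adically. For the same reason, an element of $\Gamma$ other than $\mathrm{Id}$ cannot send a normalized complement to a normalized one.
\end{proof}

Let $\hat S_j=\{B\in C^2(\n)_j:B|_{N\times N}\in S_j\}$. By (\ref{cob}), this is a complement of the coboundaries in $C^2(\n)_j$. Lemma~\ref{van}, for $k=2$ and $k=3$, now shows that
\begin{equation}\label{iso}
\begin{array}{l}
\text{for $j\ge4$, the operator $\delta$ maps $\hat S_j$ isomorphically}\\
\text{onto the space of cocycles in $C^3(\n)_j$.}
\end{array}
\end{equation}

\section{The obstruction cochain}\label{oc}

In this section and the next, $\theta$ is any $\g$-valued coframe on a manifold $M$. Functions valued in $K$ (or, in $\n$) are Laurent series in $t$ (or, polynomials in $t^{-1}$) with smooth coefficients.

An \emph{extension} of $\theta$ is a pair $(a,W)$ formed by a $V$-valued 1-form
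\[
a=t^{-1}\theta+a_0+ta_1+\dots
\]
and a family $W$ of isotropic complements, parametrized by $M$, with all $b_j$ smooth. We set $\nabla=d+\ad a$ and $\Omega(X,Y)=da(X,Y)+[aX,aY]$. The extension is called \emph{normalized} if $W$ is normalized at every point, and \emph{compatible} if
\begin{equation}\label{cmp}
\begin{array}{rl}
\text{i)}&\Omega\text{ takes values in }W,\\
\text{ii)}&\text{each $\nabla_{\!X}$ sends sections of $W$ to sections of $W$,}\\
\text{iii)}&W\text{ is, at every point, a subalgebra of }K.
\end{array}
\end{equation}

\begin{rem}\label{gauge}
A smooth function $k$ valued in $\Gamma$ or $\Aut(\g)$ acts on extensions by $(\nabla,W)\mapsto(k\nabla k^{-1},kW)$, preserving compatibility. In the former case $\theta$ remains unchanged. In the latter, $\theta$ is replaced by $k\theta$, and normalized extensions remain normalized.
\end{rem}

Any $\n$-valued function $x$ can be uniquely written as $t^{-1}\theta(X_x)+x'$, with a vector field $X_x$ and an $N$-valued function $x'$. Given an extension, we put
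\[
\Phi x=a(X_x)+x'+Rx'.
\]
Then $\Phi=\Phi_0+\Phi_1+\dots$, where $\Phi_m$ has degree $m$ and $\Phi_0$ is the inclusion $\n\to K$. Also, $\Phi(N)=W$. Let $B$ be the 2-cochain of $\n$, depending on the point of $M$, which vanishes on $t^{-1}\g\times t^{-1}\g$ and has
\begin{equation}\label{bxu}
B(x,u)=(\Phi x-x,u)\quad\text{for }x\in\n,\ u\in N .
\end{equation}
Its restriction to $N$ is $b$, while $B_2=B_3=0$, and $B_j$ consists of $b_j$ and $a_{j-4}$. Extensions of $\theta$ thus correspond bijectively to sequences of smooth functions $B_j:M\to C^2(\n)_j$, $j\ge4$, the normalized ones being those with each $B_j$ valued in $\hat S_j$.

The \emph{obstruction cochain} $H$ is the 3-cochain of $\n$, again depending on the point, such that, for constant $x,y,z\in t^{-1}\g$ and $u,v,w\in N$,
\begin{equation}\label{hdf}
\begin{array}{ll}
H(x,y,z)=0,&H(x,y,u)=(\Omega(X_x,X_y),\Phi u),\\[2pt]
H(x,u,v)=(\nabla_{\!X_x}\Phi u,\Phi v),\quad&H(u,v,w)=([\Phi u,\Phi v],\Phi w).
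\end{array}
\end{equation}
The required skew-symmetry follows since (\ref{res}) is invariant and $(\Phi u,\Phi v)=0$. (One may compare $H$ to the integrability tensor of an almost Dirac structure \cite{courant}.) Clearly, $H_3=0$ and, as $W=W^\perp$,
\begin{equation}\label{hez}
\text{an extension is compatible if and only if }H=0 .
\end{equation}
For constant $x,y\in\n$, let $\kappa(x,y)=t^{-1}\theta([X_x,X_y])$ and
\begin{equation}\label{cxy}
E(x,y)=X_x\Phi y-X_y\Phi x+[\Phi x,\Phi y]-\Phi\kappa(x,y).
\end{equation}
The last three formulae in (\ref{hdf}) then take the uniform shape
\begin{equation}\label{uni}
H(x,y,u)=(E(x,y),\Phi u)\quad\text{for }x,y\in\n,\ u\in N .
\end{equation}

\begin{lem}\label{lin}
For $j\ge4$ one has $H_j=\delta B_j+P_j$, where $P_j$ is a universal polynomial in $\kappa$, in $B_4,\dots,B_{j-1}$, and in the first derivatives of $B_4,\dots,B_{j-1}$ along the vector fields $X_x$. The restriction of $P_j$ to $N$ is a polynomial in $b_4,\dots,b_{j-1}$ alone.
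\end{lem}

\begin{proof}
Let $m=j-3$. Since $X_x=0$ for $x\in N$, both $\kappa$ and the operation of differentiating along $X_x$ contribute 1 to the degree. Hence the part of (\ref{uni}) having weight $j$ involves no $\Phi_i$ with $i>m$, and contains $\Phi_m$ only in the terms
\[
([\Phi_mx,y],u)+([x,\Phi_my],u)+([x,y],\Phi_mu).
\]
By (\ref{bxu}), these equal $B_j(x,[y,u])$, $B_j(y,[u,x])$ and $B_j(u,[x,y])$, and add up to $\delta B_j(x,y,u)$. This accounts for all of $H_j$, as a triple from $t^{-1}\g$ has weight 3. The final clause is clear from the last formula in (\ref{hdf}).
\end{proof}

\begin{rem}\label{fin}
By Lemma~\ref{lin}, an isotropic complement is a subalgebra if and only if $\delta b_j+P_j|_N=0$ for all $j\ge4$. For $j\ge8$, Lemma~\ref{vaN} states that $\delta$ is injective on $S_j$. Applying a linear left inverse, and using induction, we obtain polynomial mappings $Q_j$, valued in $S_j$, such that every normalized admissible subalgebra has
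\begin{equation}\label{qjf}
b_j=Q_j(f)\ \text{ for }j\ge8,\quad\text{where }f=(b_4,b_5,b_6,b_7).
\end{equation}
The assignment $W\mapsto f$ is therefore a bijection between the set of normalized admissible subalgebras and an algebraic subset of $S=S_4\oplus S_5\oplus S_6\oplus S_7$. The subset is defined by the equations $\delta b_j+P_j|_N=0$, with (\ref{qjf}) substituted. The spaces $C^2(N)_j$, for $j=4,5,6,7$, have the dimensions $\binom n2$, $n^2$, $n^2+\binom n2$ and $2n^2$. Thus, by (\ref{cob}), $\dim S=5n(n-1)$.
\end{rem}

\section{The Bianchi identity}\label{bi}

\begin{lem}\label{bianchi}
Let $H$ be the obstruction cochain of an extension of $\theta$.
\begin{enumerate}
\item[(a)] $\delta H_4(x,y,z,u)=-d(\theta^*\gamma)(X_x,X_y,X_z,X_u)$ for $x,y,z,u\in t^{-1}\g$.
\item[(b)] If $j\ge5$ and $H_i$ vanishes identically for all $i<j$, then $\delta H_j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
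By Lemma~\ref{lin}, $\delta H_4$ does not depend on the extension. To prove (a), we may thus assume that $a=t^{-1}\theta$ and $W=N$. Then $H_4(x,y,t^{-2}\xi)=\langle d\theta(X_x,X_y),\xi\rangle$ for $x,y\in t^{-1}\g$ and $\xi\in\g$, while $[x,y]=t^{-2}\rho(X_x,X_y)$. Now (\ref{del}) and (\ref{dom}) yield (a).

For (b), consider the Lie algebra of pairs $(X,s)$, each formed by a vector field and a $K$-valued function, with the bracket
\[
[(X,s),(X',s')]=([X,X'],\,Xs'-X's+[s,s']).
\]
Set $\hat x=(X_x,\Phi x)$ for any $\n$-valued function $x$. Every pair is uniquely the sum of some $\hat x$ and of $(0,s)$, with $s$ valued in $V$. We can therefore define operations $*$ and $Z$, the latter $V$-valued, by
\begin{equation}\label{star}
[\hat x,\hat y]=\widehat{x*y}+(0,Z(x,y)).
\end{equation}
The pairs $\hat x$ form a module over the ring of functions, and so the Leibniz rule shows that $Z$ is bilinear over this ring.

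From now on, $x,y,z\in\n$ and $u\in N$ are constant. Comparing (\ref{star}) with (\ref{cxy}), one sees that $x*y$ is the sum of $\kappa(x,y)$ and the $N$-component of $E(x,y)$, while $E(x,y)-Z(x,y)$ is a section of $W$. Hence $x*y$ equals $[x,y]$ plus terms of positive degrees. Also, since $W$ and $V$ are isotropic, (\ref{uni}) gives
\begin{equation}\label{zuh}
(Z(x,y),u)=(Z(x,y),\Phi u)=H(x,y,u).
\end{equation}
Our hypothesis thus means that $Z$ has no components of degrees less than $m=j-3$.

By (\ref{star}), the Jacobi identity for $\hat x,\hat y,\hat z$ reads
\[
\hat J+\Bigl(0,\ \cyc\bigl(Z(x*y,z)-X_zZ(x,y)-[\Phi z,Z(x,y)]\bigr)\Bigr)=0,
\]
where $J=\cyc(x*y)*z$. It follows that $X_J=0$, so that $\Phi J$ is a section of $W$. The cyclic sum displayed above is therefore orthogonal to $\Phi u$. As $X_zZ(x,y)$ only contains terms of degrees greater than $m$, the part of this orthogonality relation having weight $j$ is
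\[
\cyc\bigl((Z_m([x,y],z),u)+(Z_m(x,y),[z,u])\bigr)=0 .
\]
In view of (\ref{zuh}) and (\ref{del}), this amounts to $\delta H_j(x,y,z,u)=0$. Finally, since $j\ge5$, the cochain $\delta H_j$ also vanishes when all four arguments lie in $t^{-1}\g$.
\end{proof}

\begin{thm}\label{ext}
A coframe $\theta$ has a compatible extension if and only if $\theta^*\gamma$ is closed. It then has exactly one normalized compatible extension, and the value of its component $B_j$ at a point depends only on the $(j-3)$-jet of $\theta$ at that point.
\end{thm}

\begin{proof}
If $H=0$, closedness follows from Lemma~\ref{bianchi}(a). Conversely, let $\theta^*\gamma$ be closed. Suppose that $j\ge4$, and $B_i$ have been chosen for $i<j$ so that $H_i=0$ for $i<j$. Lemma~\ref{bianchi}, applied with the remaining $B_i$ equal to zero, gives $\delta P_j=0$. By (\ref{iso}), there is exactly one $\hat S_j$-valued function $B_j$ with $\delta B_j+P_j=0$, and it is the image of $P_j$ under a fixed linear operator. Our assertion now follows by induction, from Lemma~\ref{lin} and (\ref{hez}).
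\end{proof}

\section{The structure equations}\label{se}

We denote by a dot the natural action of $\g$ on the spaces $S_j$ and $S$.

\begin{lem}\label{str}
There exist polynomial mappings $T,U:S\to\mathrm{Hom}(\Lambda^2\g,\g)$ and $D:S\to\mathrm{Hom}(\g,S)$ such that, for every normalized compatible extension, $A=a_0$ and $f=(b_4,b_5,b_6,b_7)$ satisfy the equations
\begin{equation}\label{sys}
\begin{split}
d\theta(X,Y)+[AX,\theta Y]-[AY,\theta X]&=T(f)(\theta X,\theta Y),\\
dA(X,Y)+[AX,AY]&=U(f)(\theta X,\theta Y),\\
Xf+(AX)\cdot f&=D(f)(\theta X).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Put $a_{-1}=\theta$. Condition (\ref{cmp}.ii) states that, for constant $u,v\in N$,
\[
Xb(u,v)+\sum_{k\ge-1}\bigl(t^ka_k(X),[\Phi u,\Phi v]\bigr)=0 .
\]
Let $u,v$ be homogeneous, of total weight $j\ge4$. Then $[\Phi u,\Phi v]$ equals $[u,v]\in t^{-j}\g$ plus higher powers of $t$, and so the terms with $k>j-3$ vanish. The term with $k=j-3$ is $(t^{j-3}a_{j-3}(X),[u,v])$. The one with $k=0$ is $((AX)\cdot b_j)(u,v)$, since $[V,V]$ is orthogonal to $\g$. Thus,
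\[
\bigl(Xb_j+(AX)\cdot b_j\bigr)+\bigl(t^{j-3}a_{j-3}(X),[\,\cdot\,,\cdot\,]\bigr)
\]
is linear in $\theta X$ and the $a_k(X)$ with $1\le k\le j-4$. Its coefficients are polynomials in finitely many $b_i$ and hence, by (\ref{qjf}), in $f$. The first summand lies in $S_j$, and the second is a coboundary. Projecting onto these two complementary subspaces, we see from (\ref{cob}), by induction on $j$, that each of $a_{j-3}(X)$ and $Xb_j+(AX)\cdot b_j$ is linear in $\theta X$, with coefficients polynomial in $f$. This yields the third equation.

The $N$-component of $\Omega$ is $t^{-2}\rho$, so that (\ref{cmp}.i) gives
\begin{equation}\label{omg}
\Omega=t^{-2}\rho+R(t^{-2}\rho).
\end{equation}
The coefficients of $t^{-1}$ and $t^0$ in (\ref{omg}), combined with the formula just obtained for $a_1$, provide the first two equations.
\end{proof}

\begin{rem}\label{tors}
The coframe $\theta$ turns $d+\ad A$ into a connection in $TM$, for which $\omega=\theta^*\gamma$ is parallel. By (\ref{omg}), its torsion is $\tau\rho$, where $\langle\tau x,y\rangle=b_4(t^{-2}x,t^{-2}y)$. Hence the intrinsic torsion of a closed form of type $\g$ lies in a single copy of $\Lambda^2\g/\g$. That closedness allows such a component was observed by L\^e \cite[Section 4]{le}.
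\end{rem}

\section{Normal coordinates}\label{nc}

The following argument is Cartan's. Given a normalized compatible extension and $o\in M$, we use $\theta_o$ and the exponential mapping of the connection in Remark~\ref{tors} to identify a neighborhood of $o$ with a neighborhood of $0$ in $\g$. Applying an $\Aut(\g)$-valued function, equal to $\mathrm{Id}$ at $0$, as in Remark~\ref{gauge}, we may also assume that $\theta$ is parallel along the radial geodesics. In this \emph{normal gauge},
\[
\theta_{sx}(x)=x,\qquad A_{sx}(x)=0\qquad\text{for $x\in\g$ and small $s\in\F$.}
\]
For $x,y\in\g$, let $\vartheta(s)=\theta_{sx}(sy)$, $\alpha(s)=A_{sx}(sy)$ and $\varphi(s)=f(sx)$. Pulling (\ref{sys}) back under the mapping $(s,r)\mapsto s(x+ry)$, and setting $r=0$, we get
\begin{equation}\label{ode}
\vartheta'=y+[\alpha,x]+T(\varphi)(x,\vartheta),\qquad
\alpha'=U(\varphi)(x,\vartheta),\qquad
\varphi'=D(\varphi)x,
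\end{equation}
with $\vartheta(0)=\alpha(0)=0$ and $\varphi(0)=f(o)$. This is a polynomial system of ordinary differential equations. For $x$ near $0$ its solution exists when $|s|\le1$ and depends analytically on $x$, with $\vartheta,\alpha$ linear in $y$. Since $\theta_x(y)=\vartheta(1)$,
\begin{equation}\label{ana}
\text{in the normal gauge, $\theta$ is analytic and uniquely determined by $f(o)$.}
\end{equation}

\begin{rem}\label{formal}
Lemma~\ref{slice} and Sections~\ref{oc}--\ref{se} use only algebraic operations and differentiation. They remain valid when smooth functions are replaced by formal power series in $n$ variables. So does the passage to the normal gauge, geodesics and parallel transport being obtained by solving ordinary differential equations in power series. Then $\vartheta,\alpha,\varphi$ are power series in $s$ satisfying (\ref{ode}), and hence coincide with the Taylor series of its analytic solution. In the normal gauge, the formal coframe $\theta$ thus \emph{converges} near $0$.
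\end{rem}

\section{The main results}\label{mr}

By a \emph{framed germ} we mean the germ, at a point $o$, of a closed 3-form of type $\g$, along with an adapted frame at $o$. An \emph{isomorphism} of framed germs is a germ of a diffeomorphism preserving the forms and the frames.

Given a framed germ, we extend its frame to an adapted coframe, and let $W_o$ be the value at $o$ of the family $W$ in the normalized compatible extension. By Theorem~\ref{ext} and Remarks~\ref{stab} and~\ref{gauge}, $W_o$ does not depend on the coframe used.

\begin{thm}\label{main}
Let $\g$ be an absolutely simple Lie algebra of dimension $n>10$ over $\F=\R$ or $\F=\C$.
\begin{enumerate}
\item[(i)] Assigning to a framed germ the orbit $\Gamma W_o$, one obtains a bijection between the isomorphism classes of framed germs of closed $3$-forms of type $\g$, and the $\Gamma$-orbits of Lie subalgebras $W\subset\g((t))$ such that
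\[
\g((t))=W\oplus t^{-1}\g[[t]],\qquad\Res_{t=0}\,\langle w,w'\rangle\,t^2dt=0\ \text{ for all }w,w'\in W .
\]
\item[(ii)] The invariants $(b_4,b_5,b_6,b_7)$ of $W_o$ identify the set of these isomorphism classes with an algebraic set in a vector space of dimension $5n(n-1)$.
\item[(iii)] Every closed $3$-form of type $\g$ is analytic in suitable local coordinates around each point.
\item[(iv)] If two closed $3$-forms of type $\g$ have the same $4$-jet at a point, their germs at that point are diffeomorphic.
\end{enumerate}
\end{thm}

\begin{rem}\label{unfr}
The full stabilizer of $\gamma$ is $\Aut(\g)$ if $\F=\R$, and the product of $\Aut(\g)$ with the group of cube roots of unity if $\F=\C$. See \cite{kable} and \cite[Section 2]{le}. A change of the frame by an automorphism acts on $W_o$ as in Remark~\ref{gauge}. Multiplication of the frame by a cube root of unity $\zeta$ acts on $\Gamma W_o$ via the substitution $t\mapsto\zeta^{-1}t$. Germs without a frame correspond to the orbits of the resulting action.
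\end{rem}

Real germs can be complexified, due to (iii), and so we state the next result for $\F=\C$ only. For an admissible subalgebra $W$, let
\[
\cO_W=\{h\in\C((t)):hW\subset W\}.
\]
This ring depends only on $\Gamma W$, which makes it an invariant of the framed germ.

\begin{thm}\label{curve}
Let $\F=\C$, and let $W$ be an admissible subalgebra.
\begin{enumerate}
\item[(i)] $\cO_W$ is the ring of regular functions on $C\smallsetminus\{p\}$, for an integral projective curve $C$ and a smooth point $p\in C$ at which $t$ is a formal parameter. The geometric genus of $C$ is at most $2$.
\item[(ii)] If the geometric genus equals $2$, then $C$ is smooth, and $t^2dt$ is the expansion of a holomorphic $1$-form on $C$, so that $p$ is a Weierstrass point. Furthermore, $W$ is the space of regular sections over $C\smallsetminus\{p\}$ of a bundle $\cA$ of Lie algebras on $C$, with the fibre $\g$, such that $H^0(C,\cA(p))=0$.
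\item[(iii)] Conversely, every smooth curve $C$ of genus $2$, with a holomorphic $1$-form having a double zero at a point $p$, and with a bundle $\cA$ as in \textup{(ii)}, arises in this way from a closed $3$-form of type $\g$.
\end{enumerate}
\end{thm}

\begin{thm}\label{cpt}
Every compact simple Lie group of dimension greater than $10$, with the Lie algebra $\g$, admits a left-invariant closed $3$-form of type $\g$ which is not parallel for any torsion-free connection.
\end{thm}

The three theorems are proved in Sections~\ref{pm}, \ref{pc} and~\ref{np}.

\section{Proof of Theorem~\ref{main}}\label{pm}

By Lemma~\ref{slice}, each $\Gamma$-orbit of admissible subalgebras contains exactly one normalized element. For (i), we thus need to show that each normalized admissible subalgebra equals $W_o$ for a framed germ, unique up to an isomorphism.

Uniqueness is immediate from (\ref{ana}), and so is (iii).

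To prove existence, fix a normalized admissible subalgebra $W^0$. We work with formal power series in the variable $x\in\g$, denoting by $K[[x]]$ the space of those having coefficients in $K$. The operator $\Psi=\exp\ad(t^{-1}x)$ is an automorphism of $K[[x]]$, preserving (\ref{res}). One has $\Psi^{-1}\circ d\circ\Psi=d+\ad\mu$, where
\[
\mu=\sum_{k\ge0}\frac{(-\ad t^{-1}x)^k}{(k+1)!}\,t^{-1}dx,
\]
and the curvature of $\mu$ is zero. The subspace $W=\Psi^{-1}(W^0[[x]])$ is an isotropic subalgebra, preserved by $d+\ad\mu$. As $\Psi=\mathrm{Id}$ at $x=0$, induction on the order in $x$ gives
\[
K[[x]]=W\oplus V[[x]].
\]
In particular, $W$ is the graph of an operator $R$ whose matrix entries are formal power series.

Let us decompose $\mu$ as $a+\nu$, with $a$ valued in $V[[x]]$ and $\nu$ in $W$. At $x=0$ we have $a=t^{-1}dx$, so that the coefficient $\theta$ of $t^{-1}$ in $a$ is a formal coframe. The connection $d+\ad a=d+\ad\mu-\ad\nu$ preserves $W$. Its curvature is
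\[
-(d\nu+[\mu,\nu])+\tfrac12[\nu,\nu],
\]
and both summands take values in $W$. All pairings in (\ref{hdf}) therefore vanish, and $(a,W)$ is a formal compatible extension of $\theta$.

We now use Remark~\ref{formal}. By Theorem~\ref{ext}, $\theta^*\gamma$ is closed. Lemma~\ref{slice} and Remark~\ref{gauge} allow us to normalize the extension, without changing the value $W^0$ of $W$ at $x=0$. After we pass to the normal gauge, $\theta$ converges, and defines an actual closed form $\omega=\theta^*\gamma$ near $0$. The Taylor series of its normalized compatible extension is a formal normalized compatible extension of $\theta$. By the uniqueness clause of Theorem~\ref{ext}, it coincides with the one just constructed. Hence $W_o=W^0$, and (i) follows.

Assertion (ii) is a consequence of (i) and Remark~\ref{fin}. Finally, two forms with the same 4-jet at $o$ have, by (\ref{jet}), adapted coframes with the same 4-jet. According to Theorem~\ref{ext}, they lead to the same $f(o)$, so that (\ref{ana}) yields (iv).

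\section{Proof of Theorem~\ref{curve}}\label{pc}

The passage from $W$ to a curve is modeled on the corresponding step in the theory of the Yang--Baxter equation, cf.\ \cite{ostapenko,abedin}. We write $\cO$ for $\cO_W$, and $w_j(x)$ for the element of $W$ with the $N$-component $t^{-j}x$, where $x\in\g$ and $j\ge2$.

If $h\in\cO\cap t\C[[t]]$, then $hw_2(x)\in W\cap V=\{0\}$ for all $x$, and so $h=0$. Thus, $\cO\cap\C[[t]]=\C$. Next,
\begin{equation}\label{ord}
\text{$\cO$ contains elements with poles of all sufficiently large orders.}
\end{equation}
To see this, we use Razmyslov's theorem \cite{razmyslov}: there is a multilinear noncommutative polynomial, not identically zero on complex $n\times n$ matrices, whose values on $n\times n$ matrices over any commutative $\C$-algebra are scalar. By Burnside's theorem, products of operators $\ad x$ span $\mathrm{End}\,\g$. The polynomial therefore has a nonzero value on some tuple of such products. Let us replace one factor $\ad x$ occurring in this tuple by $\ad w_j(x)$, with any $j\ge2$, and every other factor $\ad y$ by $\ad w_2(y)$. The new value is a scalar in $\C((t))$ which preserves $W$. It has a pole of order exactly $j+j_0$, with $j_0$ independent of $j$. This proves (\ref{ord}).

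A subalgebra $\cO$ of $\C((t))$ with $\cO\cap\C[[t]]=\C$ and (\ref{ord}) is the ring of regular functions on $C\smallsetminus\{p\}$, for $C$ and $p$ as in (i). See \cite{mumford}. Let $\tilde C$ be the normalization of $C$, let $\mathsf g$ be its genus, and let $\tilde\cO\subset\C((t))$ be the ring of regular functions on $\tilde C\smallsetminus\{p\}$.

If $\cO$ has an element with a pole of order $d>0$, the $w_j(x)$ with $2\le j\le d+1$ generate $W$ over $\cO$, by induction on the order of the pole. The rank of the $\cO$-module $W$ is at least $n$, since $W$ spans $K$ over $\C((t))$. It is at most $n$, since the elements of $W$ and $\cO$ with poles of orders at most $k$ form spaces of dimensions $n(k-1)$ and $k+O(1)$.

Consequently, $\tilde W=\tilde\cO W$ is a Lie algebra over $\tilde\cO$, projective of rank $n$ as a module, with $\tilde W\otimes_{\tilde\cO}\C((t))=K$. Along with the lattice $\g[[t]]$ at $p$, it defines a vector bundle $\cA$ of rank $n$ over $\tilde C$, carrying a fibrewise Lie bracket, for which
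\begin{equation}\label{cech}
H^0(\cA(p))=\tilde W\cap V,\qquad H^1(\cA(p))=K/(\tilde W+V).
\end{equation}
As $K=W\oplus V$, the first space is isomorphic to $\tilde W/W$, and the second is zero. The Riemann--Roch theorem now gives
\begin{equation}\label{rr}
\dim\tilde W/W=\deg\cA+n(2-\mathsf g).
\end{equation}
The fibrewise Killing form is a morphism $\cA\to\cA^*$, invertible at $p$. Taking its determinant, we see that $\deg\cA\le0$, with equality only if the Killing form is nondegenerate everywhere. Hence, by (\ref{rr}), $\mathsf g\le2$, which completes the proof of (i).

Let $\mathsf g=2$. Then (\ref{rr}) yields $\deg\cA=0$ and $\tilde W=W$. Thus, $\tilde\cO=\cO$, the curve $C$ is smooth, and $H^0(\cA(p))=0$. All fibres of $\cA$ are semisimple. Due to rigidity of semisimple Lie algebras, $\cA$ is a holomorphically locally trivial bundle with the fibre $\g$. Nondegeneracy also implies that the values $\langle w,w'\rangle$, for $w,w'\in W$, span the unit ideal of $\cO$. Since $W$ is isotropic, $\Res h\,t^2dt=0$ for all $h\in\cO$. By Serre duality, $t^2dt$ is then the expansion of a rational 1-form, regular on $C\smallsetminus\{p\}$. It has a double zero at $p$, and (ii) follows.

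For the data in (iii), choose a local coordinate $t$ at $p$ in which the 1-form equals $t^2dt$, and a trivialization of $\cA$ near $p$. Sections of $\cA$ with poles only at $p$ then form a subalgebra $W\subset K$, isotropic by the residue theorem. Since $\deg\cA=0$, the Riemann--Roch theorem shows that $H^1(\cA(p))$ vanishes along with $H^0(\cA(p))$. As in (\ref{cech}), this means that $K=W\oplus V$. Any $h\in\cO_W$ is a ratio of two rational sections of $\cA$, that is, a rational function. Preserving $W$, it has no poles other than $p$. Hence the curve associated with $W$ is $C$, and Theorem~\ref{main}(i) provides the required 3-form.

\section{Examples of genus zero and two}\label{ex}

\begin{ex}
Let $q(s)$ be a monic quartic polynomial over $\F$. We endow the Lie algebra $\g[s]/q\g[s]$ with the inner product equal to the coefficient of $s^3$ in the remainder of $\langle\,,\rangle$ modulo $q$. Suppose that $\mathfrak l$ is an isotropic subalgebra, complementary to $\g+s\g$. There is a parameter $t=s^{-1}+\dots$ at infinity with $t^2dt=-ds/q(s)$, and then
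\[
K=\g[s]\oplus t\g[[t]],\qquad V=(\g+s\g)\oplus t\g[[t]].
\]
By the residue theorem, the preimage $W$ of $\mathfrak l$ in $\g[s]$ is an admissible subalgebra.

For $q=s^4$ and $W=s^2\g[s]=N$ we obtain the constant form on $\g$, a compatible extension being provided by $a=t^{-1}dx$. For $q=(s^2-1)^2$ and $W=(s^2-1)\g[s]$ we obtain a bi-invariant form on the group. In fact, if $2\theta$ is the Maurer--Cartan form, $a=(s+1)\theta$ has the curvature $(s^2-1)\rho$.
\end{ex}

\begin{ex}
Let $C$ be any smooth curve of genus 2, with a Weierstrass point $p$. By Raynaud's theorem \cite{raynaud}, only finitely many of the line bundles $\cO_C(x-p)$, $x\in C$, have finite order. For every sufficiently large prime $\ell$, all line bundles $L$ of order $\ell$ thus have $H^0(L(p))=0$.

The group $(\mathbb Z/\ell)^2$ acts on $\mathfrak{sl}(\ell,\C)$ via conjugations by the cyclic shift matrix and by $\mathrm{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, where $\zeta=e^{2\pi i/\ell}$. This representation is the direct sum of all nontrivial characters. Any connected unramified $(\mathbb Z/\ell)^2$-covering of $C$ therefore gives rise to a bundle $\cA$ of Lie algebras which is a direct sum of line bundles of order $\ell$, so that $H^0(\cA(p))=0$. By Theorem~\ref{curve}(iii), \emph{every smooth curve of genus $2$ is the curve of a closed $3$-form of type $\mathfrak{sl}(\ell,\C)$, for all large primes $\ell$.}
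\end{ex}

\section{Compact nonparallel examples}\label{np}

We now prove Theorem~\ref{cpt}. Let $\g$ be compact, with a Cartan subalgebra $\mathfrak t$ and root vectors $e_\alpha\in\g\otimes\C$. We use the standard $r$-matrix of $\g$, cf.\ \cite{lw}. This is the real skew-adjoint endomorphism $J$ which vanishes on $\mathfrak t$ and has $Je_{\pm\alpha}=\pm ie_{\pm\alpha}$ for $\alpha>0$. For $r\in\R$, set $L=\mathrm{Id}+rJ$ and $\sigma=\langle J\,\cdot\,,\cdot\,\rangle$. With $\delta$ now denoting the differential of $\g$, as in (\ref{del}),
\begin{equation}\label{lgm}
L^*\gamma=(1+r^2)(\gamma+r\,\delta\sigma).
\end{equation}
To verify (\ref{lgm}), we evaluate both sides on three vectors, each of which is a root vector or lies in $\mathfrak t$. Let $i\varepsilon_1,i\varepsilon_2,i\varepsilon_3$ be the corresponding eigenvalues of $J$. The two sides equal the value of $\gamma$ multiplied by $\prod_k(1+ir\varepsilon_k)$ and, respectively, by $(1+r^2)(1+ir\sum_k\varepsilon_k)$. When the value of $\gamma$ is nonzero, both $1$ and $-1$ occur among the $\varepsilon_k$, and the two factors agree.

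By (\ref{lgm}), the left-invariant form $\omega=L^*\gamma$, obviously of type $\g$, is closed. Suppose that it is parallel for a torsion-free connection $\nabla$. By Remark~\ref{stab}, $L\nabla_{\!x}L^{-1}\in\ad\g$ for all $x\in\g$. Hence $\nabla$ is the Levi-Civita connection of $\langle L\,\cdot\,,L\,\cdot\,\rangle$, which equals $\langle\,,\rangle$ on $\mathfrak t$ and $(1+r^2)\langle\,,\rangle$ on $\mathfrak t^\perp$.

As the rank of $\g$ is at least 2, there are positive roots $\alpha,\beta$ such that $\alpha+\beta$ is a root. For $h\in\mathfrak t$, the Koszul formula, extended $\C$-bilinearly, gives
\[
\nabla_{\!e_\alpha}h=\frac{[e_\alpha,h]}{2(1+r^2)},\qquad
\nabla_{\!e_\alpha}e_\beta=\frac{[e_\alpha,e_\beta]}2 .
\]
Write $L\nabla_{\!e_\alpha}L^{-1}=\ad\xi$. The first equality shows that $\xi-ce_\alpha\in\mathfrak t\otimes\C$, with $c=(1+ir)/(2+2r^2)$. Comparing the $e_{\alpha+\beta}$-components in the second one, we get $c=1/2$, that is, $r=0$. Every $r\ne0$ thus yields a form with the properties required in Theorem~\ref{cpt}.

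\end{document}
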